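\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{Main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\la}{\lambda}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\Par}{\mathscr P^\ell_n}
\newcommand{\Tab}{\mathcal T}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
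\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\SStd}{SStd}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Row removal via a seminormal form]{Row removal for diagrammatic Cherednik algebras\\ via a seminormal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simple proof of the diagonal cut theorem of Bowman and Speyer, which factorises graded decomposition numbers and extension groups of diagrammatic Cherednik algebras over any field. In a seminormal form for a one-parameter deformation, the matrix of each relevant cellular basis element is the Kronecker product of the matrices of its two halves. No product of basis elements has to be straightened.
\end{abstract}

\maketitle

\section{Introduction}

Webster's diagrammatic Cherednik algebras $A(n,\theta,\kappa)$ are graded quasi-hereditary covers of the cyclotomic quiver Hecke algebras of type $A$, one for each weighting $\theta$. Over $\mathbb C$, their graded decomposition numbers are coefficients of Uglov's canonical bases \cite{Web17}. In positive characteristic these numbers are much harder to compute, and it is valuable to be able to reduce the degree $n$.

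Bowman and Speyer \cite{BS} found such a reduction. Draw two multipartitions in the Russian convention and slice both along a vertical line. If they agree along the slice and have equally many boxes on each side of it, then the pair admits a {\sf diagonal cut}, and it breaks into a left pair and a right pair (see Definition~\ref{cutdef}). The purpose of this paper is to give a simpler proof of their theorem.

\begin{Main}[Bowman--Speyer]
Work over any field $R$. Suppose that a pair $(\la,\mu)$ of $\ell$-multipartitions of $n$ admits a $\theta$-diagonal cut, with pieces $(\la^L,\mu^L)$ and $(\la^R,\mu^R)$ of sizes $n_L$ and $n_R$. Write $A$, $A^L$, $A^R$ for $A(n,\theta,\kappa)$, $A(n_L,\theta,\kappa)$, $A(n_R,\theta,\kappa)$. Then
\[
d_{\la\mu}(t)=d_{\la^L\mu^L}(t)\,d_{\la^R\mu^R}(t),
\]
and for $X\in\{\Delta,L\}$ and $k\geq0$ there is an isomorphism of graded vector spaces
\[
\Ext^k_A(\Delta(\la),X(\mu))\cong\bigoplus_{i+j=k}
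\Ext^i_{A^L}(\Delta(\la^L),X(\mu^L))\otimes\Ext^j_{A^R}(\Delta(\la^R),X(\mu^R)).
\]
\end{Main}

For $\ell=1$ this is a graded form of the row and column removal theorems of James and Donkin \cite{Jam81,Don85,Don98,Don07}. There are versions for the Fock space \cite{CMT} and for homomorphisms between Specht modules \cite{FL,LM,FS}. For general levels and weightings, the only earlier proof that we know is the original one.

That proof identifies a subquotient of $A$ with a tensor product of subquotients of $A^L$ and $A^R$. The cellular bases of the two sides are easily matched, and the difficulty is to show that the matching respects products. In \cite{BS} this is done by running the straightening procedure that underlies the cellular basis in all three algebras at once. This is delicate because the relations act at a distance: a relation applied on one side of the cut can put dots or crossings on the middle strands, which both sides share.

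We keep the subquotients and the matching of bases from \cite{BS}, and we remove the straightening. After deforming the algebra, we represent each diagram by a matrix whose entries are sums over {\sf states}, that is, ways of moving a semistandard tableau up the diagram. A state of a cut diagram is simply a state of its left half together with a state of its right half. So the matrix of the diagram is a Kronecker product, and multiplicativity is the identity
\[
(M\otimes N)(M'\otimes N')=MM'\otimes NN'.
\]
The defining relations are checked once, without reference to any cut, and the cellular basis theorem is used only through its statement.

The deformation, its generic semisimplicity and its polynomial representation are due to Webster \cite{Web17,Web19}. The idea of studying quiver Hecke algebras through Young's seminormal form for a deformation is due to Hu--Mathas \cite{HM} and Evseev--Mathas \cite{EM}, and our matrices are a weighted analogue of theirs. Our contribution is the observation that these matrices factorise along a diagonal cut.

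Here is a small example. Take $\ell=1$, $e=2$, $\la=(4,2,2)$ and $\mu=(3,3,1,1)$, and cut along the main diagonal. The pieces are
\[
(\la^L,\mu^L)=((4,2),(3,3)),\qquad (\la^R,\mu^R)=((2,2,2),(2,2,1,1)).
\]
Figure~\ref{fig} shows the basis element of shape $\la$ that joins $\la$ to $\mu$. Nothing in the picture meets the left edge of the shaded strip, and it is along this edge that states will be taken apart. We compute the resulting numbers in Example~\ref{example}.

\begin{figure}[ht]
\begin{tikzpicture}[xscale=1.8,yscale=1.9]
\fill[cyan!15] (-0.5,0) rectangle (0.5,1);
\draw (-3.9,0) rectangle (3.7,1);
\draw[red,line width=1.6pt] (0,0)--(0,1);
\foreach \p/\q/\rs in {-2.6/-0.6/1,-1.68/-1.68/0,-0.76/-0.76/1,0.16/0.16/0,0.32/0.32/0,1.24/1.24/1,1.4/3.4/1,2.32/2.32/0}
{
\draw[thick] (\p,0)--(\q,1);
\draw[gray,densely dashed] (\p-1,0)--(\q-1,1);
\node[below] at (\p,0) {\tiny $\rs$};
}
\node[above] at (-0.5,1) {\scriptsize $a-\ell$};
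\node[above] at (0.5,1) {\scriptsize $a$};
\end{tikzpicture}
\caption{The diagram $C_\sS$ for the unique $\sS\in\SStd((4,2,2),(3,3,1,1))$, with $e=2$, $\theta=\kappa=(0)$ and a cut at $a=1/2$.}
\label{fig}
\end{figure}

\section{The diagrammatic Cherednik algebra and its deformation}

In this section we recall the algebra and construct the matrices. Cuts play no part until Section~\ref{cuts}. Fix a field $R$, integers $\ell\geq1$ and $n\geq0$, and $e\in\{2,3,\dots\}\cup\{\infty\}$. Fix also a multicharge $\kappa\in(\ZZ/e\ZZ)^\ell$, where $\ZZ/\infty\ZZ=\ZZ$, and a {\sf weighting} $\theta\in\ZZ^\ell$, whose entries are increasing and distinct modulo $\ell$.

\subsection{Combinatorics of fillings}

Let $\Par$ be the set of $\ell$-multipartitions of $n$. We identify a multipartition with its set of boxes $b=(r,c,m)$, indexed by row, column and component. Fix $0<\varepsilon<1/(2n+2)$. The {\sf residue} of $b$ is $\kappa_m+c-r\in\ZZ/e\ZZ$, and its {\sf content} and {\sf position} are
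\[
\ct(b)=\theta_m+\ell(r-c),\qquad \bx(b)=\ct(b)+(r+c)\varepsilon.
\]
The content of a box determines its component and its diagonal, and the position determines the box. The {\sf loading} of $\alpha\in\Par$ is the set $\bx(\alpha)$, with each point labelled by the residue of its box. Put
\[
N_\alpha(u)=|\{b\in\alpha\mid \bx(b)<u\}|,
\]
and write $\alpha\dom\beta$ if $N_\alpha(u)\geq N_\beta(u)$ for all $u\in\RR$. This order refines the $\theta$-dominance order, which makes the same comparison one residue at a time.

\begin{defn}
A {\sf filling} of $\alpha$ is a map $\sT\colon\alpha\to\RR$. It is {\sf semistandard} if $\sT-\ct$ is positive and strictly increasing along rows and columns. Equivalently, whenever the boxes exist,
\begin{equation}\label{ss}
\sT(1,1,m)>\theta_m,\quad \sT(r,c,m)<\sT(r+1,c,m)-\ell,\quad \sT(r,c+1,m)>\sT(r,c,m)-\ell.
\end{equation}
A {\sf tableau} of {\sf shape} $\alpha$ and {\sf weight} $\beta$ is a semistandard filling that maps $\alpha$ bijectively onto the loading of $\beta$ and preserves residues. The set of these is $\SStd(\alpha,\beta)$.
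\end{defn}

The semistandard fillings of $\alpha$ form a convex open subset of $\RR^\alpha$, which contains $\bx$.

\begin{lem}\label{fill}
Let $\sT$ be a semistandard filling of $\alpha$, and let $b,b'\in\alpha$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\sT\in\SStd(\alpha,\beta)$, then $\sT(b)\geq\bx(b)$. Hence $\alpha\dom\beta$.
\item If $b=(r,c,m)$ and $b'=(r+k,c+k,m)$ with $k>0$, then
\[
\sT(b)<\sT(r+1,c,m)-\ell<\sT(b')\quad\text{and}\quad \sT(b)-\ell<\sT(r,c+1,m)<\sT(b')-\ell.
\]
\item If $\ct(b)=\ct(b')-\ell$, then $\sT(b)\neq\sT(b')-\ell$. If $\ct(b)=\theta_m$, then $\sT(b)\neq\theta_m$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the values of $\sT-\ct$ lie in $\ZZ+\{2\varepsilon,3\varepsilon,\dots,(n+1)\varepsilon\}$. So this function is at least $2\varepsilon$ at $(1,1,m)$, and it gains at least $\varepsilon$ at each step along a row or column. Parts (b) and (c) follow from the positivity and monotonicity of $\sT-\ct$. For (c), note that boxes on adjacent diagonals of one component are comparable in the product order on $(r,c)$.
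\end{proof}

\subsection{The deformed algebra}

A {\sf diagram} consists of $n$ {\sf solid strands} running upwards through $\RR\times[0,1]$, each carrying a residue and possibly some dots. Their labelled endpoints on each boundary form the loading of an element of $\Par$. Each solid strand has a {\sf ghost} $\ell$ units to its left, and there is a vertical {\sf red strand} at each $\theta_m$. There are no tangencies, triple points or dots on crossings, and diagrams are taken up to isotopy through such pictures. The product $DD'$ places $D$ above $D'$, and is zero if the loadings do not match.

We call ghosts and red strands {\sf barriers}. A {\sf like crossing} is a crossing of two solid strands of equal residue. To a solid strand, with residue $i$ and dot $y$, and a barrier we attach the polynomial
\[
Q=\begin{cases}
y'-y-\ell h&\text{for the ghost of a strand with residue $i-1$ and dot $y'$,}\\
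y-\theta_mh&\text{for the red strand at $\theta_m$, if $\kappa_m=i$,}\\
1&\text{otherwise,}
\end{cases}
\]
where $h$ is an indeterminate.

\begin{defn}[Webster]
Let $\bA$ be the $\ZZ[h]$-algebra spanned by the diagrams, subject to the following relations.
\begin{enumerate}[label=(R\arabic*)]
\item Dots slide through all crossings except like crossings. At a like crossing $\psi$ we have $\psi y_2-y_1\psi=y_2\psi-\psi y_1=1$, where $y_1$ and $y_2$ are the left and right dots.
\item A double crossing of two solid strands is zero if their residues agree, and can be undone otherwise. Undoing a double crossing of a solid strand and a barrier multiplies by $Q$. Ghosts pass freely through red strands.
\item Strands move freely across crossings, with one exception. Suppose that a barrier begins and ends between the two strands of a like crossing, or that a solid strand begins and ends between their ghosts. Let $Q_1$ and $Q_2$ be its polynomials with its left and right neighbours. Then the diagram in which it passes to the left of the crossing, minus that in which it passes to the right, equals $(Q_2-Q_1)/(y_1-y_2)$ times the uncrossed diagram.
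\item A diagram is zero if some solid strand reaches $\theta_1-\ell n$.
\end{enumerate}
Dots and $h$ have degree $2$, like crossings have degree $-2$, and a crossing of a solid strand with a barrier has degree $1$ if $Q\neq1$. Other crossings have degree $0$. The {\sf diagrammatic Cherednik algebra} is $A=A(n,\theta,\kappa)=R\otimes_{\ZZ[h]}\bA$, where $h$ acts on $R$ as zero.
\end{defn}

Relations (R1)--(R3) are local in the sense of \cite[Definition 2.4]{Web19}. In particular, when two solid strands cross in a relation, no strand other than those named in the relation lies between them or between their ghosts.

\begin{rmk}
The signs in (R2) and (R3) are those of \cite{BS}. They dictate the sign in (R1), which is that of \cite{BK} and is opposite to the one printed in \cite[(2.3)]{BS}.
\end{rmk}

\subsection{The cellular basis and its subquotients}

For $\sS\in\SStd(\alpha,\beta)$, choose a diagram $C_\sS$ without dots or double crossings that joins $\bx(b)$ at the bottom to $\sS(b)$ at the top, for each $b\in\alpha$. Straight lines, slightly perturbed, will do. For $\sS,\sT$ of the same shape put $C_{\sS\sT}=C_\sS C_\sT^*$, where $*$ turns a diagram upside down. Let $1_\alpha$ be the diagram of vertical strands on the loading of $\alpha$.

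\begin{thm}[{\cite[Section 4]{Web17}, \cite[Section 6]{Bow22}}]\label{basis}
For any field $R$ and any choice of the $C_\sS$, the elements $C_{\sS\sT}$ form a graded cellular basis of $A$, and $A$ is quasi-hereditary with respect to $\dom$.
\end{thm}

The standard module $\Delta(\alpha)$ is the quotient of $A1_\alpha$ by the span of its basis elements of shape other than $\alpha$. Its simple head $L(\alpha)$ satisfies $\dim1_\alpha L(\alpha)=1$, and so is absolutely simple. We write $d_{\alpha\beta}(t)=\sum_k[\Delta(\alpha):L(\beta)\langle k\rangle]t^k$.

\begin{cor}\label{span}
The elements $C_{\sS\sT}$ span $\bA$ over $\ZZ[h]$.
\end{cor}

\begin{proof}
Like any weighted KLR algebra, $\bA$ is spanned by the products of finitely many diagrams with monomials in the dots; see \cite[Theorem 2.8]{Web19} or \cite[Section 3]{MT}. (This is the usual induction on the number of crossings, in which $h$ affects only the lower terms.) Let $M$ be the quotient of $\bA$ by the span of the $C_{\sS\sT}$. Its graded pieces are therefore finitely generated abelian groups, and vanish in sufficiently low degree. Theorem~\ref{basis} over $\mathbb F_p$ gives $M=pM+hM$. A lowest nonzero piece of $M$ would thus be divisible by every prime $p$, which is impossible.
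\end{proof}

Let $\Gamma\subseteq\Par$ be {\sf convex}, meaning that $\alpha\dom\gamma\dom\beta$ with $\alpha,\beta\in\Gamma$ implies $\gamma\in\Gamma$. Let $\Tab(\Gamma)$ be the set of tableaux with shape and weight in $\Gamma$. Let $E$ be the set of multipartitions dominated by some member of $\Gamma$, and let $J$ be the ideal of $A$ spanned by the $C_{\sS\sT}$ of shape outside $E$. Put
\[
1_\Gamma=\sum_{\alpha\in\Gamma}1_\alpha,\qquad A_\Gamma=1_\Gamma(A/J)1_\Gamma.
\]
By convexity and Lemma~\ref{fill}(a), $A_\Gamma$ has the basis
\[
\mathcal C_\Gamma=\{C_{\sS\sT}\mid \sS,\sT\in\Tab(\Gamma)\text{ of the same shape}\}.
\]

\begin{prop}\label{trunc}
For $\la,\mu\in\Gamma$, the graded multiplicity of the simple $A_\Gamma$-module $1_\Gamma L(\mu)$ in $1_\Gamma\Delta(\la)$ is $d_{\la\mu}(t)$. For $X\in\{\Delta,L\}$ there are graded isomorphisms
\[
\Ext^k_A(\Delta(\la),X(\mu))\cong\Ext^k_{A_\Gamma}(1_\Gamma\Delta(\la),1_\Gamma X(\mu)).
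\]
\end{prop}

\begin{proof}
All these modules are killed by $J$. For $\gamma\in E$ we have $1_\Gamma L(\gamma)\neq0$ exactly when $\gamma\in\Gamma$, so the first claim follows from the exactness of $M\mapsto1_\Gamma M$. The second combines two general facts about quasi-hereditary algebras \cite[A3.3 and A3.13]{Don98}. As $E$ is closed downwards, inflation from $A/J$ to $A$ preserves all extension groups. As $\Gamma$ is closed upwards in $E$, multiplication by $1_\Gamma$ preserves $\Ext^k_{A/J}(\Delta(\la),M)$ for every $M$. Both functors respect gradings.
\end{proof}

\subsection{A seminormal form}

We now let the boxes of a multipartition travel up a diagram.

\begin{defn}\label{state}
A {\sf route} through a diagram $D$ is a continuous family $(\sU_s)_{0\leq s\leq1}$ of fillings of some $\alpha\in\Par$ such that the $n$ paths $s\mapsto(\sU_s(b),s)$ together trace out the solid strands, with each box always on a strand of its own residue. So at a like crossing, two boxes either {\sf cross} or {\sf bounce} off one another. A {\sf state} is a route in which every $\sU_s$ is semistandard.

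Put $y_b=h\ct(b)$. The {\sf value} of a state is the product of the following factors, read from the bottom up:
\begin{itemize}
\item $y_b$ whenever a box $b$ passes a dot;
\item $Q$, evaluated at the $y_b$ of the boxes concerned, whenever a box passes from the right of a barrier to its left;
\item $\pm(y_b-y_{b'})^{-1}$ at each like crossing, where $b$ leaves on the left and $b'$ on the right, with sign $+$ if they cross and $-$ if they bounce.
\end{itemize}
\end{defn}

Boxes of equal content never meet in a state, by Lemma~\ref{fill}(b). So values lie in $K=\QQ(h)$. Let $V$ be the $K$-vector space with a basis vector $v_\sT$ for each tableau $\sT$. Let $\pi(D)$ be the matrix whose $(\sS,\sT)$-entry is the sum of the values of the states of $D$ with $\sU_0=\sT$ and $\sU_1=\sS$.

\begin{lem}\label{rep}
The map $\pi$ is a representation of $\bA$ on $V$.
\end{lem}

\begin{proof}
States concatenate, so $\pi$ respects products. Each inequality in \eqref{ss} keeps one box on one side of one barrier, so states and their values are unchanged by isotopy. A semistandard filling has all its entries greater than $\theta_1-\ell n$, which gives (R4).

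For (R1)--(R3), recall the action of diagrams on polynomials in $y_1,\dots,y_n$, with one variable for each solid strand from left to right \cite[Proposition 2.7]{Web19}. In our conventions, a dot multiplies by its variable, and a solid strand passing a barrier from right to left multiplies by $Q$. A like crossing acts by $\psi=(y_k-y_{k+1})^{-1}(s_k-1)$, any other crossing of solid strands by the transposition $s_k$, and the remaining crossings trivially. These operators satisfy (R1)--(R3), by the quadratic and braid relations for $s_k$ and $\psi$ and the Leibniz rule
\[
\psi\circ f-(s_kf)\circ\psi=(s_kf-f)/(y_k-y_{k+1}).
\]
Expand the operator of a diagram as $\sum_{w\in\mathfrak S_n}f_w\,w$, with uniquely determined rational functions $f_w$. Then $f_w$ is the sum of the values of all \emph{routes} that induce $w$, with the $y_b$ treated as indeterminates. So these sums satisfy the relations.

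Now take a horizontal band containing a single relation, and fix semistandard fillings at its top and bottom. It remains to make two observations.

First, we may substitute $y_b=h\ct(b)$. A denominator could vanish only if two solid strands that cross in the relation ended in boxes of equal content. By Lemma~\ref{fill}(b), there would then be both a ghost between these strands and a solid strand between their ghosts. No relation has both.

Second, a route that is not a state then has value zero. Indeed, some inequality in \eqref{ss} holds at both ends and fails in between. So a box $b$ crosses, in both directions, either the ghost of a box of content $\ct(b)+\ell$ or the red strand at $\theta_m=\ct(b)$. The crossing from right to left contributes $Q=0$.
\end{proof}

For convex $\Gamma$, the span of the $v_\sT$ with $\sT\in\Tab(\Gamma)$ is a module for $1_\Gamma\bA1_\Gamma$, since states preserve shape. We denote this representation by $\pi_\Gamma$. It determines the multiplication in $A_\Gamma$.

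\begin{prop}\label{faithful}
The matrices $\pi_\Gamma(C)$, for $C\in\mathcal C_\Gamma$, are linearly independent over $K$. They multiply with structure constants in $\ZZ[h]$, whose images in $R$ under $h\mapsto0$ are the structure constants of $A_\Gamma$.
\end{prop}

\begin{proof}
Suppose that $C_{\sS\sT}\in1_\Gamma\bA1_\Gamma$ has shape $\gamma$ and that $\pi_\Gamma(C_{\sS\sT})\neq0$. Halfway up one of its states we find a tableau of weight $\gamma$ and of some shape $\alpha\in\Gamma$. So $\gamma$ lies between $\alpha$ and the weight of $\sS$, and hence $\gamma\in\Gamma$. Now expand any element of $1_\Gamma\bA1_\Gamma$ by Corollary~\ref{span}. The terms outside $\mathcal C_\Gamma$ vanish both under $\pi_\Gamma$ and in $A_\Gamma$. Thus our matrices span the image of $\pi_\Gamma$ over $\ZZ[h]$, and only their independence remains to be proved.

By counting, it suffices to show that their $K$-span contains the matrix unit $E_{\sS\sT}$ whenever $\sS,\sT\in\Tab(\Gamma)$ have the same shape.

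The dots act diagonally, and their eigenvalues on $v_\sT$ list the contents of the boxes in the order of their entries. This list gives the length of every diagonal, and hence the shape. Together with the weight it determines $\sT$, because entries increase along diagonals. By interpolation, we obtain every $E_{\sT\sT}$.

Next let $D$ join $\sT(b)$ to $\sS(b)$, for each $b$, by a slightly perturbed straight line. The route with no bounces is a state, by convexity of the set of semistandard fillings. Its value is nonzero by Lemma~\ref{fill}(c). No other route leads from $\sT$ to $\sS$, since the solid strands of $D$ form a reduced word and a bounce deletes a letter. Therefore $E_{\sS\sS}\pi_\Gamma(D)E_{\sT\sT}$ is a nonzero multiple of $E_{\sS\sT}$.
\end{proof}

\section{Factorisation along a diagonal cut}\label{cuts}

In this section we take apart tableaux, diagrams and states along a cut, all by the same operation, and we deduce the Main Theorem.

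\subsection{Diagonal cuts and a bijection of tableaux}

For $a\in\RR$, let $L_a(\alpha)$, $I_a(\alpha)$ and $R_a(\alpha)$ be the sets of boxes of $\alpha$ with content in $(-\infty,a-\ell)$, $(a-\ell,a)$ and $(a,\infty)$ respectively. As in \cite{BS}, we take $a$ in general position, so that every box of the multipartitions being cut lies in one of these sets. Replacing $a$ by $\lfloor a\rfloor+\frac12$ then changes none of the sets, and so we assume that $a\in\frac12+\ZZ$. Now $\bx(b)$ and $\ct(b)$ always lie in the same one of the three intervals.

\begin{defn}[\cite{BS}]\label{cutdef}
A pair $(\la,\mu)$ {\sf admits a $\theta$-diagonal cut} at $a$ if
\[
|L_a(\la)|=|L_a(\mu)|,\qquad I_a(\la)=I_a(\mu),\qquad |R_a(\la)|=|R_a(\mu)|.
\]
Given $\la$, we write $\Lambda_a(\la)$ for the set of all such $\mu$. The {\sf pieces} $\la^L$ and $\la^R$ are the smallest multipartitions containing $L_a(\la)\cup I_a(\la)$ and $I_a(\la)\cup R_a(\la)$ respectively.
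\end{defn}

Fix $\la\in\Par$, and put
\[
I=I_a(\la),\qquad\Gamma=\Lambda_a(\la),\qquad\Gamma^L=\Lambda_a(\la^L),\qquad\Gamma^R=\Lambda_a(\la^R).
\]
We use the same $\varepsilon$ for all three. If $I_a(\alpha)=I$, we call a semistandard filling $\sT$ of $\alpha$ {\sf split} when $\sT<a-\ell$ on $L_a(\alpha)$, $\sT=\bx$ on $I$, and $\sT>a$ on $R_a(\alpha)$.

\begin{lem}\label{split}
The set $\Gamma$ is convex, and every tableau in $\Tab(\Gamma)$ is split. The same holds for $\Gamma^L$ and $\Gamma^R$.
\end{lem}

\begin{proof}
An element $\alpha\in\Par$ lies in $\Gamma$ exactly when $N_\alpha=N_\la$ on $[a-\ell,a]$, so $\Gamma$ is convex. Let $\sT\in\Tab(\Gamma)$ and $u\in[a-\ell,a]$. By Lemma~\ref{fill}(a),
\[
\{b\mid\sT(b)<u\}\subseteq\{b\mid\bx(b)<u\}.
\]
Both sets have size $N_\la(u)$, so they are equal for every such $u$. Hence $\sT$ is split. The same argument applies to $\la^L$ and $\la^R$.
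\end{proof}

Given split fillings $\sS$ of $\alpha$ and $\sT$ of $\beta$, we {\sf splice} them by setting
\[
\alpha\star\beta=L_a(\alpha)\cup I\cup R_a(\beta),\qquad
\sS\star\sT=\begin{cases}\sS&\text{on }L_a(\alpha)\cup I,\\ \sT&\text{on }I\cup R_a(\beta).\end{cases}
\]
Neighbouring boxes have contents differing by $\ell$, so they never lie on opposite sides of the strip $(a-\ell,a)$. Being a multipartition and being semistandard are conditions on single boxes and on neighbouring pairs. Hence $\alpha\star\beta$ is a multipartition, and $\sS\star\sT$ is a split filling of it.

Let $\rho$ be the smallest multipartition containing $I$. Then $\alpha^L=\alpha\star\rho$ and $\alpha^R=\rho\star\alpha$. For a split filling $\sT$ we likewise put $\sT^L=\sT\star\bx|_\rho$ and $\sT^R=\bx|_\rho\star\sT$.

\begin{prop}\label{bij}
The maps $\alpha\mapsto(\alpha^L,\alpha^R)$ and $\sT\mapsto(\sT^L,\sT^R)$ are bijections
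\[
\Gamma\longrightarrow\Gamma^L\times\Gamma^R,\qquad\Tab(\Gamma)\longrightarrow\Tab(\Gamma^L)\times\Tab(\Gamma^R),
\]
compatible with shapes and weights.
\end{prop}

\begin{proof}
Any $\beta\in\Gamma^L$ contains $\rho$ and has $|R_a(\beta)|=|R_a(\rho)|$, so $R_a(\beta)=R_a(\rho)$. A tableau in $\Tab(\Gamma^L)$ is split, so it maps $R_a(\rho)$ onto $\bx(R_a(\rho))$. By Lemma~\ref{fill}(a) it equals $\bx$ there. The same holds for $\Gamma^R$ and $L_a(\rho)$. Hence $\star$ is inverse to both maps.
\end{proof}

\subsection{An isomorphism of subquotients}

We first choose the basis diagrams. For $\sS\in\Tab(\Gamma^L)$, draw $C_\sS$ with straight strands and perturb only those to the left of $a-\ell$, so that the others are vertical. For $\sS\in\Tab(\Gamma^R)$ do the same, perturbing only the strands to the right of $a$. No solid strand, ghost or red strand of these diagrams meets the vertical line at $a-\ell$.

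For $\sS\in\Tab(\Gamma)$, let $C_\sS$ agree with $C_{\sS^L}$ to the left of this line and with $C_{\sS^R}$ to its right. The only solid strands separated from their ghosts by the line are the vertical ones at $\bx(I)$, which the two diagrams share. So $C_\sS$ is a diagram. It has no double crossings, and is therefore a permitted choice.

\begin{thm}\label{iso}
The linear map
\[
\varphi\colon A_\Gamma\longrightarrow A^L_{\Gamma^L}\otimes_RA^R_{\Gamma^R},\qquad C_{\sS\sT}\longmapsto C_{\sS^L\sT^L}\otimes C_{\sS^R\sT^R},
\]
is an isomorphism of graded algebras.
\end{thm}

\begin{proof}
By Proposition~\ref{bij}, $\varphi$ is a bijection on bases. Write $D$, $D^L$, $D^R$ for the three diagrams in the statement. The crossings of $D$ to the left of $a-\ell$ are precisely those of $D^L$, and the rest are precisely those of $D^R$. So $\varphi$ preserves degrees.

Let $(\sU_s)$ be a state of $D$ with $\sU_0\in\Tab(\Gamma)$. The solid strands in the strip are vertical and no other solid strand enters it, so every $\sU_s$ is split. Hence $(\sU_s^L)$ and $(\sU_s^R)$ are states of $D^L$ and $D^R$, starting in $\Tab(\Gamma^L)$ and $\Tab(\Gamma^R)$. Conversely, any two such states splice to a state of $D$, and these operations are mutually inverse. Each crossing involves the same boxes in $D$ as in the half that contains it, so the value of $(\sU_s)$ is the product of the values of $(\sU_s^L)$ and $(\sU_s^R)$. Identifying $v_\sU$ with $v_{\sU^L}\otimes v_{\sU^R}$, we obtain
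\begin{equation}\label{kronecker}
\pi_\Gamma(D)=\pi_{\Gamma^L}(D^L)\otimes\pi_{\Gamma^R}(D^R).
\end{equation}
Kronecker products multiply factor by factor. By Proposition~\ref{faithful}, applied to $\Gamma$, $\Gamma^L$ and $\Gamma^R$, the two bases matched by $\varphi$ therefore have the same structure constants.
\end{proof}

\begin{cor}
The Main Theorem holds.
\end{cor}

\begin{proof}
For $\alpha\in\Gamma$, the module $1_\Gamma\Delta(\alpha)$ is the quotient of $A_\Gamma1_\alpha$ by the span of its basis elements of shape other than $\alpha$. So $\varphi$ identifies it with $1_{\Gamma^L}\Delta(\alpha^L)\otimes1_{\Gamma^R}\Delta(\alpha^R)$. An outer tensor product of absolutely simple modules is simple, so the head $1_\Gamma L(\alpha)$ is identified with $1_{\Gamma^L}L(\alpha^L)\otimes1_{\Gamma^R}L(\alpha^R)$.

Tensoring graded composition series now gives the product formula for decomposition numbers over the subquotients. Tensoring graded projective resolutions gives the K\"unneth formula for their extension groups. Proposition~\ref{trunc} transfers both formulas to $A$, $A^L$ and $A^R$.
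\end{proof}

\begin{eg}\label{example}
In Figure~\ref{fig} we have $\rho=(2,2)$, $\Gamma^L=\{(4,2),(3,3)\}$ and $\Gamma^R=\{(2,2,2),(2,2,1,1)\}$. The diagram $C_\sS^*C_\sS$ has a single state of shape $\la$, in which the boxes $(1,4)$ and $(3,2)$ move to the right and return. Its value is
\[
\frac{(2h)^2(-2h)}{(2h)(-2h)}\times(-2h)=(2h)\times(-2h),
\]
with one factor from each half. These factors are the norms of $C_{\sS^L}$ and $C_{\sS^R}$ for the deformed cellular forms. Both vanish at $h=0$, and both diagrams have degree $1$. Hence $d_{\la^L\mu^L}(t)=d_{\la^R\mu^R}(t)=t$ and $d_{\la\mu}(t)=t^2$ over every field.
\end{eg}

\begin{thebibliography}{CMT02}

\bibitem[Bow22]{Bow22} C.~Bowman, \emph{The many integral graded cellular bases of Hecke algebras of complex reflection groups}, Amer. J. Math. \textbf{144} (2022); arXiv:1702.06579.

\bibitem[BS19]{BS} C.~Bowman and L.~Speyer, \emph{An analogue of row removal for diagrammatic Cherednik algebras}, Math. Z. \textbf{293} (2019); arXiv:1601.05543.

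\bibitem[BK09]{BK} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009), 451--484.

\bibitem[CMT02]{CMT} J.~Chuang, H.~Miyachi and K.~M.~Tan, \emph{Row and column removal in the $q$-deformed Fock space}, J. Algebra \textbf{254} (2002), 84--91.

\bibitem[Don85]{Don85} S.~Donkin, \emph{A note on decomposition numbers for general linear groups and symmetric groups}, Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985), 57--62.

\bibitem[Don98]{Don98} S.~Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser. 253, Cambridge University Press, 1998.

\bibitem[Don07]{Don07} S.~Donkin, \emph{Tilting modules for algebraic groups and finite dimensional algebras}, Handbook of tilting theory, London Math. Soc. Lecture Note Ser. 332, Cambridge University Press, 2007.

\bibitem[EM24]{EM} A.~Evseev and A.~Mathas, \emph{Content systems and deformations of cyclotomic KLR algebras of type $A$ and $C$}, Ann. Represent. Theory \textbf{1} (2024).

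\bibitem[FL03]{FL} M.~Fayers and S.~Lyle, \emph{Row and column removal theorems for homomorphisms between Specht modules}, J. Pure Appl. Algebra \textbf{185} (2003), 147--164.

\bibitem[FS16]{FS} M.~Fayers and L.~Speyer, \emph{Generalised column removal for graded homomorphisms between Specht modules}, J. Algebraic Combin. \textbf{44} (2016); arXiv:1404.4415.

\bibitem[HM16]{HM} J.~Hu and A.~Mathas, \emph{Seminormal forms and cyclotomic quiver Hecke algebras of type $A$}, Math. Ann. \textbf{364} (2016); arXiv:1304.0906.

\bibitem[Jam81]{Jam81} G.~D.~James, \emph{On the decomposition matrices of the symmetric groups, III}, J. Algebra \textbf{71} (1981), 115--122.

\bibitem[LM05]{LM} S.~Lyle and A.~Mathas, \emph{Row and column removal theorems for homomorphisms of Specht modules and Weyl modules}, J. Algebraic Combin. \textbf{22} (2005), 151--179.

\bibitem[MT24]{MT} A.~Mathas and D.~Tubbenhauer, \emph{Cellularity and subdivision of KLR and weighted KLRW algebras}, Math. Ann. \textbf{389} (2024); arXiv:2111.12949.

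\bibitem[Web17]{Web17} B.~Webster, \emph{Rouquier's conjecture and diagrammatic algebra}, Forum Math. Sigma \textbf{5} (2017), e27; arXiv:1306.0074.

\bibitem[Web19]{Web19} B.~Webster, \emph{Weighted Khovanov--Lauda--Rouquier algebras}, Doc. Math. \textbf{24} (2019), 209--250; arXiv:1209.2463.

\end{thebibliography}

\end{document}
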